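\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
 \numberwithin{equation}{section}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\title[Intervals in sums of self-similar Cantor sets]
{Intervals in sums of self-similar Cantor sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Takahashi: if the dimensions of two
self-similar Cantor sets $K$, $K'$ add up to more than $1$, then $K$ has an
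arbitrarily small self-similar perturbation $\widetilde K$ such that
$\widetilde K + rK'$ contains an interval for most $r$ in a given range.
The pigeonhole principle takes the place of Marstrand's projection theorem,
and we obtain the conclusion for every $r>0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Sums of two Cantor sets}
According to a conjecture of Palis, the sum of two generic dynamically defined
Cantor sets should contain an interval once their Hausdorff dimensions add up to
more than $1$ (see \cite{PT}). After a partial result of Palis and Yoccoz \cite{PY},
Moreira and Yoccoz \cite{MY} settled the nonlinear case. The affine case is
listed as open in \cite{GLW}.

Takahashi adapted the method of \cite{MY} to a weaker form of the affine problem,
in which the generating maps may be replaced by their iterates before they are
perturbed. He treated homogeneous Cantor sets in \cite{T1}, projections of planar
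self-similar sets in \cite{T2}, and arbitrary pairs of self-similar Cantor sets in
\cite{T3}. Here we prove the theorems of \cite{T3} by an elementary argument,
and remove their exceptional set of parameters.

\subsection{Self-similar Cantor sets and main results}
We work in the setting of \cite{T3}. Put $I=[0,1]$. The symbols $|\cdot|$, $\#$
and $\dim$ stand for Lebesgue measure, cardinality and Hausdorff dimension.

\begin{dfn}
A nonempty compact set $K\subset I$ is a \emph{self-similar Cantor set},
\emph{generated} by a finite family $\{f_a\}_{a\in\A}$ of affine maps with slopes
$\lambda_a$, $0<|\lambda_a|<1$, if $K=\bigcup_{a\in\A}f_a(K)$ and the intervals
$f_a(\conv(K))$ are pairwise disjoint.
\end{dfn}

\begin{dfn}\label{close}
Two intervals $I_1$, $I_2$ are \emph{$\epsilon$-close} if
$1-\epsilon<|I_1|/|I_2|<1+\epsilon$ and their centers are less than
$\epsilon\min\{|I_1|,|I_2|\}$ apart. Two self-similar Cantor sets are
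\emph{$\epsilon$-close} if they are generated by some families $\{f_a\}$ and
$\{\tilde f_a\}$, with a common alphabet, such that $f_a(I)$ and $\tilde f_a(I)$
are $\epsilon$-close for every $a$.
\end{dfn}

\begin{rem}
In \cite{T3} the bound on the distance between the centers is written as
$\epsilon/\min\{|I_1|,|I_2|\}$. The lengths are less than $1$, so
Definition \ref{close} is the stronger requirement.
\end{rem}

We prove the following two theorems.

\begin{thm}\label{thm1}
Suppose that $K$ and $K'$ are self-similar Cantor sets with $\dim K+\dim K'>1$,
and that $\epsilon>0$. Then there is a self-similar Cantor set $\widetilde K$ such that
\begin{itemize}
\item[(i)] $\widetilde K$ is $\epsilon$-close to $K$;
\item[(ii)] $\widetilde K+rK'$ contains an interval for every $r>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Suppose that $K$ is a self-similar Cantor set with $\dim K>1/2$, and that
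$\epsilon>0$. Then there is a self-similar Cantor set $\widetilde K$ such that
\begin{itemize}
\item[(i)] $\widetilde K$ is $\epsilon$-close to $K$;
\item[(ii)] $\widetilde K+r\widetilde K$ contains an interval for every $r>0$.
\end{itemize}
\end{thm}

Theorems 1.1 and 1.2 of \cite{T3} assert the same for a given $M$ and for all $r$
in some set $E\subset(M^{-1},M)$ with $|(M^{-1},M)\setminus E|<\epsilon$.
They follow by taking $E=(M^{-1},M)$.

Our strategy comes from \cite{MY} and \cite{T1,T2,T3}. One selects a set of
positions, each of which has many independent chances to return to the set under a
random perturbation, and a union bound over a fine net makes the set recurrent.
In those papers the measure of the set has to stay bounded below as the scale
$\rho$ tends to $0$. This is obtained from the $L^2$ form of Marstrand's theorem,
which covers only most values of $r$. Much of the work in \cite{T3} then goes into
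a two-step renormalization that brings $r$ back to these values.

Our observation is that no such lower bound is needed. If the set has measure $\mu$
and each of its points has $m$ chances, then a point fails to return with
probability at most $e^{-\mathrm{const}\cdot\mu m}$. Only the product $\mu m$
matters, and the pigeonhole principle gives a set for which it exceeds a positive
power of $1/\rho$, although $\mu$ itself may be tiny. We can therefore work with
the single value $r=1$, one renormalization step, and random translations only.

The other ingredients are familiar. The pigeonhole step is the usual selection of
popular sums. Homogeneous subsystems of almost full dimension, and changes of scale
by an irrational rotation, are used by Peres and Shmerkin \cite{PS}. The idea of
making two contraction ratios commensurable by a small perturbation appears in
\cite{T1}. Apart from the existence of attractors, the only theorems we quote are
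those of Dirichlet and Kronecker on Diophantine approximation.

\subsection{Structure of the paper}
Section \ref{recurrence} introduces recurrent sets. In section \ref{main} we state
the key proposition, which concerns two finite sets of digits, and deduce
Theorem \ref{thm1} from it. The candidate recurrent set is chosen in section
\ref{construct}, and the key proposition is proved in section \ref{key}.
Section \ref{same} contains the proof of Theorem \ref{thm2}.

\section{Recurrent sets}\label{recurrence}

For $0<\rho<1$ and a nonempty finite set $Z\subset\R$, put
\begin{equation*}
C_\rho(Z)=\Big\{\sum_{i\geq0}\rho^i z_i : z_i\in Z\Big\}.
\end{equation*}
This set is contained in every nonempty closed set that is mapped into itself by
all the maps $t\mapsto\rho t+z$ $(z\in Z)$. Note also that
\begin{equation}\label{sum}
C_\rho(X)+rC_\rho(Y)=C_\rho(X+rY).
\end{equation}

\begin{dfn}
A nonempty bounded set $\LL\subset\R$ is \emph{recurrent for $Z$} if
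$\LL\subset Z+\rho(\LL-c)$ for some $c\in\R$.
\end{dfn}

\begin{lem}\label{rec}
If $\LL$ is recurrent for $Z$, then $C_\rho(Z)$ contains a translate of $\LL$.
\end{lem}

\begin{proof}
Given $t_0\in\LL$, choose successively $z_i\in Z$ and $t_{i+1}\in\LL$ with
$t_i=z_i+\rho(t_{i+1}-c)$. The $t_i$ are bounded, so
$t_0=\sum_{i\geq0}\rho^i(z_i-\rho c)$. Hence $t_0+\rho c/(1-\rho)\in C_\rho(Z)$.
\end{proof}

\section{Proof of the main theorem}\label{main}

Let $K$ be generated by $\{f_a\}_{a\in\A}$, and put $J=\conv(K)$. For a word
$w=a_1\cdots a_N$, write $f_w=f_{a_1}\circ\cdots\circ f_{a_N}$ and let $\lambda_w$
be the slope of $f_w$. For each $N\geq1$ the family $\{f_w\}_{w\in\A^N}$ also
generates $K$. The corresponding objects for $K'$ carry a prime.

\subsection{Perturbation}
Call $w\in\A^N$ \emph{extremal} if $f_w(J)$ contains an endpoint of $J$.
At most two words of each length are extremal.

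\begin{lem}\label{perturb}
For every $\epsilon>0$ there is $\eta\in(0,1)$ with the following property.
Let $N\geq1$, and let $g_w$ $(w\in\A^N)$ be affine maps such that
$|g_w(t)-t|\leq\eta$ on $I$, with $g_w=\mathrm{id}$ for extremal $w$.
Then the maps $\tilde f_w=f_w\circ g_w$ generate a self-similar Cantor set
that is $\epsilon$-close to $K$.
\end{lem}

\begin{proof}
Let $J^+=J+[-\eta,\eta]$. Take $\eta<\min\{\epsilon,1\}/4$ so small that
$(1+2\eta)|\lambda_a|<1$ for all $a$ and the intervals $f_a(J^+)$ are pairwise
disjoint. Since $f_a(J^+)\subset J^+$, the intervals $f_w(J^+)$ $(w\in\A^N)$
are pairwise disjoint too. Hence so are the intervals
$\tilde f_w(J)\subset f_w(J^+)$.

If $w$ is extremal, then $\tilde f_w(J)=f_w(J)\subset J$. Otherwise $f_w(J^+)$
meets $J$ but misses its endpoints, which lie in the extremal intervals, and again
$\tilde f_w(J)\subset J$. The slope of $g_w$ is within $2\eta$ of $1$, so the
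$\tilde f_w$ are contractions. Their attractor lies in $J$, and is therefore a
self-similar Cantor set. Finally, $g_w(I)$ has length within $2\eta$ of $1$ and
center within $\eta$ of $1/2$. It is thus $\epsilon$-close to $I$, and applying
$f_w$ preserves this relation.
\end{proof}

\subsection{Homogeneous subsystems}
The next lemma is well known (cf.\ \cite{PS}).

\begin{lem}\label{homog}
If $0<s<\dim K$, then there are $n\geq1$, $\alpha\in(0,1)$ and $\B\subset\A^n$
such that $\#\B\geq\alpha^{-s}$ and $\lambda_w=\alpha$ for all $w\in\B$.
\end{lem}

\begin{proof}
Put $\theta=\sum_a|\lambda_a|^s$, so that
$\sum_{w\in\A^\ell}|\lambda_w|^s=\theta^\ell$. We have $\theta>1$, since otherwise
the covers $\{f_w(J)\}_{w\in\A^\ell}$ would give $\dim K\leq s$. Choose $\ell$ with
$\theta^\ell\geq(\ell+1)^{\#\A}$. The slope $\lambda_w$ depends only on how often
each letter occurs in $w$, so it takes at most $(\ell+1)^{\#\A}$ values on
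$\A^\ell$. Some value $\gamma$ is therefore taken by at least $|\gamma|^{-s}$
words. Let $\B$ consist of all concatenations of two such words, and put
$\alpha=\gamma^2$.
\end{proof}

\subsection{The key proposition and the proof of Theorem \ref{thm1}}
For a finite set $X\subset\R$ and $\omega=(\omega_x)_{x\in X}\in\R^X$, write
$X^\omega=\{x+\omega_x:x\in X\}$. Sections \ref{construct} and \ref{key} are
devoted to the following statement.

\begin{prop}\label{keyprop}
Let $0<\delta\leq1$ and $\sigma>0$, and let $\rho>0$ be sufficiently small in terms
of $\delta$ and $\sigma$. Suppose that $X,Y\subset[-1,1]$ are finite sets such that
\begin{itemize}
\item[(i)] distinct points of $Y$ are at least $\delta\rho$ apart;
\item[(ii)] $\#X\cdot\#Y\geq\rho^{-1-\sigma}$.
\end{itemize}
Then there is $\omega\in[-2\delta\rho,2\delta\rho]^X$ such that
$C_\rho(X^\omega)+rC_\rho(Y)$ contains an interval for all $r$ in a neighborhood
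of $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the digits.}
Take $\eta$ from Lemma \ref{perturb} and put $\delta=\min\{\eta/8,|J'|\}$.
Choose $0<s<\dim K$, $0<s'<\dim K'$ and $\sigma>0$ with $s+s'=1+2\sigma$.
Lemma \ref{homog} gives $\B\subset\A^n$ with slope $\alpha$ and
$\#\B\geq\alpha^{-s}$, and $\B'\subset(\A')^{n'}$ with slope $\beta$ and
$\#\B'\geq\beta^{-s'}$. By Dirichlet's theorem there is a sequence of pairs of
integers $p,q\to\infty$ along which $\beta^q/\alpha^p\to1$. Fix a pair far along
this sequence and put $\rho=\beta^q$. We may assume that
$|\rho/\alpha^p-1|\leq\eta/2$.

Set aside one non-extremal word $w_0\in\B^p\subset\A^{np}$. Let $\D$ be the set of
the other non-extremal words in $\B^p$, and let $\D'=(\B')^q$. Define
\begin{equation*}
X=\{f_w(0):w\in\D\},\qquad Y=\{f'_w(0):w\in\D'\}.
\end{equation*}
The intervals $f_w(0)+\alpha^pJ$ $(w\in\D)$ are disjoint subsets of $I$, and so are
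the intervals $f'_w(0)+\rho J'$ $(w\in\D')$. It follows that $X,Y\subset[-1,1]$,
that distinct points of $Y$ are at least $\delta\rho$ apart, and that
\begin{equation*}
\#X\cdot\#Y=\#\D\cdot\#\D'\geq(\alpha^{-ps}-3)\rho^{-s'}\geq\rho^{-1-\sigma}
\end{equation*}
if $p,q$ are large enough. Let $\omega$ be given by Proposition \ref{keyprop}.

\emph{Step 2: the perturbation.}
Choose $\lambda\in((1-\eta)\alpha^p,\alpha^p)$ with $\log\lambda/\log\rho$
irrational. For $w\in\A^{np}$ define
\begin{equation}\label{ftilde}
\tilde f_w(t)=
\begin{cases}
\rho t+x+\omega_x & \text{if } w\in\D, \text{ where } x=f_w(0),\\
\lambda t+f_{w}(0) & \text{if } w=w_0,\\
f_w(t) & \text{otherwise.}
\end{cases}
\end{equation}
Put $g_w=f_w^{-1}\circ\tilde f_w$. For $w\in\D$ we have
$g_w(t)=\alpha^{-p}(\rho t+\omega_x)$, so that
$|g_w(t)-t|\leq\eta/2+4\delta\leq\eta$ on $I$. Also
$g_{w_0}(t)=\alpha^{-p}\lambda t$ is within $\eta$ of $t$ on $I$.
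By Lemma \ref{perturb}, the maps $\tilde f_w$ generate a self-similar Cantor set
$\widetilde K$ that is $\epsilon$-close to $K$. Since
$\widetilde K\supset C_\rho(X^\omega)$ and $K'\supset C_\rho(Y)$, the set
$\widetilde K+rK'$ contains an interval for all $r$ in a neighborhood $R$ of $1$.

\emph{Step 3: arbitrary $r>0$.}
By Kronecker's theorem there are integers $i,j\geq1$ with
$r'=r\rho^j\lambda^{-i}\in R$. The set $\widetilde K$ contains a translate of
$\lambda^i\widetilde K$, and $K'$ contains a translate of $\rho^jK'$. Hence
$\widetilde K+rK'$ contains a translate of $\lambda^i(\widetilde K+r'K')$,
and so it contains an interval.
\end{proof}

\section{Construction of the set $\LL$}\label{construct}

Let $X$, $Y$ be as in Proposition \ref{keyprop}, with $\rho<1$, and put
$h=\delta\rho$. A \emph{cell} is an interval $[jh,(j+1)h)$ with $j\in\mathbb Z$.
Its \emph{multiplicity} is the number of pairs $(x,y)\in X\times Y$ such that
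$x+y$ lies in it. By hypothesis (i), the pairs counted in any one cell have
distinct first coordinates.

\begin{lem}\label{popular}
There are $c\in\R$, positive integers $k\leq1/\rho$ and $m$, and a union
$\LL\subset[c,c+\delta]$ of $k$ cells, each of multiplicity at least $m$, such that
\begin{equation}\label{product}
\rho km\geq\frac{\delta\rho^{-\sigma}}{10(1+\log(1/\rho))}.
\end{equation}
\end{lem}

\begin{proof}
Group the cells into blocks of $\ell=\lfloor1/\rho\rfloor$ consecutive cells.
The length of a block is between $\delta/2$ and $\delta$, so at most $10/\delta$
blocks meet $[-2,2]$. By hypothesis (ii), some block has total multiplicity at least
$\delta\rho^{-1-\sigma}/10$. Let $c$ be its left endpoint, and let
$m_1\geq\cdots\geq m_\ell$ be the multiplicities of its cells. Choose $k$ so that
$km_k$ is maximal. Then
\begin{equation*}
\frac{\delta\rho^{-1-\sigma}}{10}\leq\sum_{j=1}^{\ell}m_j
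\leq km_k\sum_{j=1}^{\ell}\frac1j\leq km_k\big(1+\log(1/\rho)\big).
\end{equation*}
Take $m=m_k$, and let $\LL$ be the union of the cells corresponding to
$m_1,\dots,m_k$.
\end{proof}

\section{Proof of the key proposition}\label{key}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Take $c$, $k$, $m$ and $\LL$ from Lemma \ref{popular}. Let $\LL^0$ be the union of
the open middle thirds of the cells of $\LL$, so that $|\LL^0|=kh/3$.
Choose the $\omega_x$ $(x\in X)$ independently and uniformly in $[-2h,2h]$.
Say that $t\in\LL$ \emph{returns} if
\begin{equation*}
t\in X^\omega+Y+\rho(\LL^0-c).
\end{equation*}

Fix $t\in\LL$. There are pairs $(x_1,y_1),\dots,(x_m,y_m)\in X\times Y$, with
distinct $x_i$, such that $|t-x_i-y_i|<h$. The point $t$ returns as soon as one of
the $m$ independent events
\begin{equation*}
\omega_{x_i}\in t-x_i-y_i-\rho(\LL^0-c)
\end{equation*}
occurs. Since $\rho(\LL^0-c)\subset[0,h]$, the set on the right lies in $[-2h,2h]$.
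It has measure $\rho kh/3$, so each event has probability $\rho k/12$. Therefore
\begin{equation*}
\mathbb P(t\text{ does not return})\leq(1-\rho k/12)^m\leq e^{-\rho km/12}.
\end{equation*}

Cut each cell of $\LL$ into $\lceil3/\rho\rceil$ equal pieces, and let $\Delta$ be
the set of their midpoints. Then $\#\Delta\leq4\rho^{-2}$, and every point of $\LL$
is within $\rho h/6$ of $\Delta$. By \eqref{product}, the probability that some
point of $\Delta$ does not return is at most
\begin{equation}\label{failure}
4\rho^{-2}\exp\left(-\frac{\delta\rho^{-\sigma}}{120(1+\log(1/\rho))}\right),
\end{equation}
which tends to $0$ as $\rho\to0$. For small $\rho$ we can thus fix $\omega$ such that
all points of $\Delta$ return.

Now let $|r-1|\leq\rho h/6$ and $v\in\LL$. Pick $t\in\Delta$ with
$|v-t|\leq\rho h/6$, and write $t=x+\omega_x+y+\rho(u-c)$ with $x\in X$, $y\in Y$
and $u\in\LL^0$. Then
\begin{equation*}
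v=x+\omega_x+ry+\rho(u'-c),\qquad\text{where}\quad
u'=u+\frac{v-t+(1-r)y}{\rho}.
\end{equation*}
We have $|u'-u|\leq h/3$, so $u'\in\LL$. This shows that $\LL$ is recurrent for
$X^\omega+rY$. By Lemma \ref{rec} and \eqref{sum}, the set
$C_\rho(X^\omega)+rC_\rho(Y)$ contains a translate of $\LL$, and hence an interval.
\end{proof}

\section{The case of $K=K'$}\label{same}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\eta$ from Lemma \ref{perturb} and put $\delta=\min\{\eta/8,|J|\}$.
Choose $1/2<s<\dim K$ and put $\sigma=s-1/2$. Take $\B\subset\A^n$ and $\alpha$ from
Lemma \ref{homog}, and let $\rho=\alpha^p$ with $p$ large. Set aside a non-extremal
word $w_0\in\B^p$. Among the other non-extremal words of $\B^p$, choose two
\emph{disjoint} sets $\D$ and $\D'$, each with at least $\rho^{-s}/3$ elements.
Put $X=\{f_w(0):w\in\D\}$ and $Y=\{f_w(0):w\in\D'\}$. As in Step 1 of section
\ref{main}, these sets lie in $[-1,1]$, distinct points of $Y$ are at least
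$\delta\rho$ apart, and $\#X\cdot\#Y\geq\rho^{-2s}/9\geq\rho^{-1-\sigma}$.

Apply Proposition \ref{keyprop} and define $\widetilde K$ by \eqref{ftilde}, exactly
as in Step 2. It is $\epsilon$-close to $K$ and contains $C_\rho(X^\omega)$.
The maps $f_w$ $(w\in\D')$ have not been changed, so $\widetilde K$ also contains
$C_\rho(Y)$ and a translate of $\rho\widetilde K$. These are the only properties
of $K'$ used in Steps 2 and 3, and therefore $\widetilde K+r\widetilde K$ contains
an interval for every $r>0$.
\end{proof}

\begin{rem}
For small $\rho$ the bound \eqref{failure} is less than $1/2$, so a single $\omega$
works for both $Y$ and $-Y$. With this choice, Theorems \ref{thm1} and \ref{thm2}
hold for every $r\neq0$.
\end{rem}

\end{document}
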